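\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Killing forms and the Euler characteristic]{Killing forms and the Euler characteristic of \(S\)-arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\begin{abstract}
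  We give a short proof of the theorem of Kammeyer and Serafini that the congruence completion of an \(S\)-arithmetic group determines the sign of its Euler characteristic.  The proof applies Weil's reciprocity law to two Killing forms.  It treats all Cartan--Killing types at once, including \({}^6 D_4\).
\end{abstract}

\maketitle

\section{Introduction}

This note gives a uniform proof of the following result on the sign \(\sgn \chi(\Gamma) \in \{-1,0,1\}\) of the Euler characteristic.

\begin{theorem} \label{thm:main}
  For \(i=1,2\), let \(\bG_i\) be a simply-connected semisimple group over a number field \(k_i\), and let \(\Gamma_i \le \bG_i(k_i)\) be \(S_i\)-arithmetic, where \(S_i\) is a finite set of places that includes all infinite places.  If the congruence completions of \(\Gamma_1\) and \(\Gamma_2\) are commensurable, then \(\sgn \chi(\Gamma_1) = \sgn \chi(\Gamma_2)\).
\end{theorem}

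For simple groups not of type \({}^6 D_4\), this is the main theorem of Kammeyer and Serafini~\cite{KS}, who leave open whether the exception is necessary.\footnote{All our comments on~\cite{KS} refer to the arXiv version.  We have not compared it with the journal version.}

The interest in the theorem comes from the question of what the finite quotients of a group reveal about it.  Among \(S\)-arithmetic groups, they determine neither the Euler characteristic~\cite{KKRS} nor the higher \(\ell^2\)-Betti numbers~\cite{KSa}.  Kammeyer, Kionke, Raimbault, and Sauer~\cite{KKRS} found that they do determine \(\sgn \chi\) for arithmetic groups with finite congruence kernel, and special \(S\)-arithmetic cases appear in~\cite{Ka, KKRS}.  If the congruence kernel is finite, then some open subgroup of the profinite completion meets it trivially, so the two completions are commensurable.  As in~\cite{KS}, Theorem~\ref{thm:main} therefore has the following consequence.

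\begin{theorem}
  Let \(\bG_i\), \(S_i\), and \(\Gamma_i\) be as in the first sentence of Theorem~\ref{thm:main}, and suppose that both congruence kernels are finite.  If the profinite completions of \(\Gamma_1\) and \(\Gamma_2\) are commensurable, then \(\sgn \chi(\Gamma_1) = \sgn \chi(\Gamma_2)\).
\end{theorem}

We now compare the methods.  If \(\chi(\Gamma) \neq 0\), its sign is the parity of a sum: half the dimension of the symmetric space plus the local ranks at the finite places in \(S\).  In the arithmetic case, only the first term is present.  Following Rohlfs and Speh~\cite{RS}, it is controlled in~\cite{KKRS} by Weil's reciprocity law for the Killing form.  To account for the local ranks, the proof in~\cite{KS} turns to other tools.  It combines adelic superrigidity with Poitou--Tate duality for the center of the group, and then works type by type through the real forms and the \(p\)-adic Tits indices.

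We return to the Killing form, and compare the group with its \emph{quasi-split inner form}.  At a prime \(p\), the quotient of the Weil indices of the two Killing forms is the parity of the difference of the two ranks.  So the reciprocity law moves the whole problem to quasi-split groups.  For these, a local rank is a number of Galois orbits on the Dynkin diagram.  After restricting scalars to \(\Q\), Burnside's lemma recovers this number at every prime from the information at almost all primes.

Besides the general theory of algebraic groups, Lie groups, and local division algebras, we quote five classical results: the Harder--Serre formula for the sign, strong approximation, Chebotarev's theorem, Kneser's description of anisotropic \(p\)-adic groups, and Weil's reciprocity law over \(\Q\).  The first four underlie~\cite{KS} as well.  We need no superrigidity, no duality theorems, and no tables of forms.  On the other hand, we do not recover the finer results of~\cite{KS} on Brauer--Witt invariants, or the list of signs that occur in each type.

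The comparison with the quasi-split form, Theorem~\ref{thm:reciprocity} below, is not new.  It is a form of the product formula for Kottwitz's sign~\cite{Ko83}, and the reduction to division algebras by way of a minimal Levi subgroup is also Kottwitz's idea.  Gan~\cite{Gan} related this sign to the Killing form.  See also~\cite{LM, Mo} for Hasse invariants of trace forms and Killing forms, and~\cite{Ko16} for Weil indices.  None of these results is assumed here: we prove what we need by a direct calculation in a cyclic algebra.  Our contribution is to show that this calculation and an orbit count suffice for Theorem~\ref{thm:main}.

\medskip
Section~\ref{sec:prelim} fixes notation and recalls the sign formula.  Section~\ref{sec:weil} compares a group with its quasi-split inner form, and Section~\ref{sec:local} extracts the local information from the congruence completion.  The two are combined in Section~\ref{sec:sign}.  Section~\ref{sec:triality} is a remark on type \({}^6 D_4\).

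\section{Preliminaries} \label{sec:prelim}

All fields have characteristic zero and semisimple groups are connected.  For a reductive group \(\bH\) over \(\Q\) or \(\Q_p\), we write \(r_p(\bH) = \rank_{\Q_p} \bH\).  Two profinite groups are \emph{commensurable} if they have open subgroups that are isomorphic as topological groups.

\medskip
Every semisimple group \(\bH\) over a field \(F\) has a \emph{quasi-split inner form} \(\bH^*\).  This is an \(F\)-group with a Borel subgroup defined over \(F\), for which there is an \(\overline{F}\)-isomorphism \(\varphi \colon \bH \to \bH^*\) such that \({}^\sigma\varphi \circ \varphi^{-1}\) is inner for all \(\sigma \in \Gal(\overline{F}/F)\).  We call \(\varphi\) an \emph{inner twist}.  The group \(\bH^*\) is unique up to \(F\)-isomorphism, so forming it commutes with field extensions.  The Galois group acts on the Dynkin diagram of \(\bH\) by the \(*\)-action, and \(\rank_F \bH^*\) is the number of orbits on the vertices.  If \(\bH\) is simply-connected, then the diagram with this action determines \(\bH^*\).  See~\cite[Section~6]{BT} and~\cite[Sections~2 and~3]{Ti} for these generalities.

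We use \emph{Kneser's theorem}~\cite{Kn}, \cite[Theorem~6.5]{PR} in the following form.  The Lie algebra of an anisotropic, almost \(\Q_p\)-simple group is isomorphic to \(\mathfrak{sl}_1(D)\), the elements of reduced trace zero in a central division algebra \(D\) over a finite extension of \(\Q_p\).

\medskip
Let \(\bH\) be semisimple over \(\Q\) or \(\R\), let \(K \le \bH(\R)\) be a maximal compact subgroup, and let \(X = \bH(\R)/K\).  If the rank of \(K\) equals the absolute rank of \(\bH\), then \(\dim X\) is even and we set \(\varepsilon(\bH) = (-1)^{(\dim X)/2}\).  Otherwise we set \(\varepsilon(\bH) = 0\).  We have
\begin{equation} \label{eq:vanishing}
  \varepsilon(\bH) = 0 \quad \Longleftrightarrow \quad \varepsilon(\bH^*) = 0.
\end{equation}
Indeed, the two ranks agree if and only if the Cartan involution is an inner automorphism of the complexified Lie algebra~\cite[Chapter~IX, \S 5]{He}.  This involution is the product of the complex conjugations defining the given real form and a suitable compact form.  An inner twist changes the first conjugation by an inner automorphism, and any two compact forms are conjugate under an inner automorphism.

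\medskip
Now let \(\bG \subset \mathbf{GL}_n\) be simply-connected and semisimple over a number field \(k\), and let \(S\) be a finite set of places including the infinite ones.  A group \(\Gamma \le \bG(k)\) is \emph{\(S\)-arithmetic} if \(\Gamma \cap \bG(\mathcal{O}_{k,S})\) has finite index in both \(\Gamma\) and \(\bG(\mathcal{O}_{k,S})\).  Its \emph{congruence completion} \(\overline{\Gamma}\) is its closure in \(\bG(\mathbb{A}_{k,S})\), where \(\mathbb{A}_{k,S}\) is the restricted product of the \(k_v\) with \(v \notin S\).  By restriction of scalars, we define simply-connected semisimple groups
\[ \bH = \mathbf{R}_{k/\Q}(\bG) \qquad \text{and} \qquad \bL_p = \prod_{v \mid p,\ v \notin S} \mathbf{R}_{k_v/\Q_p}(\bG) \]
over \(\Q\) and \(\Q_p\), respectively.  Then \(\bL_p \cong \bH\) over \(\Q_p\) for almost all \(p\), and for every \(p\) we have
\begin{equation} \label{eq:ranks}
  \sum_{v \mid p,\ v \in S} \rank_{k_v} \bG = r_p(\bH) - r_p(\bL_p).
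\end{equation}

The rational Euler characteristic \(\chi(\Gamma)\) is the covolume of \(\Gamma\) for the Euler--Poincar\'e measure on \(\prod_{v \in S} \bG(k_v)\), by Harder~\cite{Ha} and Serre \cite[Th\'eor\`eme~10]{Se}.  The signs of the local measures, determined in~\cite[\S 3]{Se}, give
\begin{equation} \label{eq:serre}
  \sgn \chi(\Gamma) = \varepsilon(\bH) \prod_{v \in S,\ v \nmid \infty} (-1)^{\rank_{k_v} \bG}.
\end{equation}
This formula is also the starting point of~\cite{KS}.

\section{Killing forms and Weil reciprocity} \label{sec:weil}

For a semisimple \(\Q\)-group \(\bH\) and a finite set \(\Sigma\) of primes, set
\[ \varepsilon_\Sigma(\bH) = \varepsilon(\bH) \prod_{p \in \Sigma} (-1)^{r_p(\bH)}. \]
In this section, we prove the following version of Kottwitz's product formula.

\begin{theorem} \label{thm:reciprocity}
  We have \(\varepsilon_\Sigma(\bH) = \varepsilon_\Sigma(\bH^*)\) for all sufficiently large \(\Sigma\).
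\end{theorem}

Let \(q\) be a nondegenerate quadratic form on a vector space \(V\) over a local field, and let \(\psi\) be a nontrivial additive character of that field.  The \emph{Weil index} \(\gamma(\psi \circ q)\) is a complex number of modulus one, a normalized Gauss sum.  By definition, it depends only on the function \(\psi \circ q\) on the locally compact group \(V\).  Let \(\psi_\infty, \psi_2, \psi_3, \ldots\) be the local components of the character of \(\mathbb{A}_\Q/\Q\) with \(\psi_\infty(x) = e^{2\pi \mathrm{i} x}\), and write \(\gamma_p(q) = \gamma(\psi_p \circ q)\) for \(p \le \infty\).  We need four properties from~\cite[Chapter~II]{We}.
\begin{enumerate}[label=(W\arabic*)]
\item \label{w:witt} The index is multiplicative in orthogonal sums and equals \(1\) on hyperbolic forms.  In particular, replacing \(q\) by \(-q\) inverts it.
\item \label{w:real} A real form of signature \((a,b)\) has \(\gamma_\infty(q) = e^{\pi \mathrm{i} (a-b)/4}\).
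\item \label{w:quat} The norm form of a quaternion division algebra has index \(-1\) for every \(\psi\).
\item \label{w:product} If \(q\) is defined over \(\Q\), then \(\gamma_p(q) = 1\) for almost all \(p\), and \(\prod_{p \le \infty} \gamma_p(q) = 1\).
\end{enumerate}

We first compare the Killing forms in the case of a division algebra.

\begin{proposition} \label{prop:division}
  Let \(D\) be a central division algebra of degree \(d\) over a finite extension \(F\) of \(\Q_p\).  Let \(\kappa\) and \(\kappa^*\) be the Killing forms of the \(\Q_p\)-Lie algebras \(\mathfrak{sl}_1(D)\) and \(\mathfrak{sl}_d(F)\).  Then for all \(c \in \Q_p^\times\),
  \[ \gamma_p(c\kappa^*) / \gamma_p(c\kappa) = (-1)^{d-1}. \]
\end{proposition}

\begin{proof}
  Let \(E/F\) be the unramified extension of degree \(d\), and let \(\varpi\) be a uniformizer of \(F\).  For a generator \(\sigma\) of \(\Gal(E/F)\) and \(a \in F^\times\), consider the cyclic algebra
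  \[ A_a = \bigoplus_{j=0}^{d-1} E u^j, \qquad u^d = a, \qquad ux = \sigma(x) u \quad (x \in E). \]
  Then \(A_1 \cong M_d(F)\), and we can choose \(\sigma\) such that \(A_\varpi \cong D\) \cite[\S 14]{Re}.  Equip \(A_a\) with the nondegenerate form
  \[ q_a(x) = 2cd \, \Tr_{F/\Q_p} \Trd(x^2). \]
  On \(\mathfrak{sl}_1(A_a)\), this is \(c\) times the Killing form.  On the orthogonal complement \(F\), it does not depend on \(a\).  So the quotient we want is \(\gamma_p(q_1)/\gamma_p(q_\varpi)\).

  Since \(\Trd(\sum_j x_j u^j) = \Tr_{E/F}(x_0)\), the spaces \(Eu^j\) and \(Eu^l\) are orthogonal unless \(d\) divides \(j+l\).  Hence \(A_a\) is the orthogonal sum of \(E\), of the hyperbolic spaces \(Eu^j \oplus Eu^{d-j}\) for \(0 < j < d/2\), and, if \(d\) is even, of \(Eu^{d/2}\).  The form on \(E\) does not depend on \(a\).  By~\ref{w:witt}, the quotient is \(1\) if \(d\) is odd.

  If \(d\) is even, let \(E_0\) be the fixed field of \(\sigma^{d/2}\) and let \(N \colon E \to E_0\) be the norm.  Then \((xu^{d/2})^2 = aN(x)\), so
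  \[ q_a(x u^{d/2}) = 4cd \, \Tr_{E_0/\Q_p} (a N(x)). \]
  By~\ref{w:witt}, the quotient is the index of the \(E_0\)-form \(N(x) - \varpi N(y)\) on \(E \oplus E\) for the character \(\psi_p \circ (4cd \Tr_{E_0/\Q_p})\).  This is the norm form of the quaternion algebra \((E/E_0, \varpi)\).  It is anisotropic: as \(E/F\) is unramified, nonzero norms have even valuation in \(E_0\), whereas \(\varpi\) has valuation one.  So the quotient is \(-1\) by~\ref{w:quat}.
\end{proof}

The general case reduces to this one.

\begin{proposition} \label{prop:padic}
  Let \(\bH\) be a semisimple \(\Q_p\)-group, and let \(\kappa\) and \(\kappa^*\) be the Killing forms of \(\bH\) and \(\bH^*\).  Then
  \[ \gamma_p(\kappa^*) / \gamma_p(\kappa) = (-1)^{r_p(\bH^*) - r_p(\bH)}. \]
\end{proposition}

\begin{proof}
  Let \(\bP \le \bH\) be a minimal parabolic \(\Q_p\)-subgroup with Levi \(\Q_p\)-subgroup \(\bM\).  Let \(\bT^* \le \bB^* \le \bH^*\) be a maximal torus and a Borel subgroup, both defined over \(\Q_p\).  After composing the inner twist \(\varphi\) with a conjugation, \(\bP^* = \varphi(\bP)\) contains \(\bB^*\) and \(\bM^* = \varphi(\bM)\) contains \(\bT^*\).  Each Galois conjugate \({}^\sigma \bP^* = {}^\sigma\varphi(\bP)\) is conjugate to \(\bP^*\) and contains \(\bB^*\), so it equals \(\bP^*\).  Thus \(\bP^*\) is defined over \(\Q_p\), and so is \(\bM^*\), its only Levi subgroup containing \(\bT^*\).  The inner automorphism \({}^\sigma\varphi \circ \varphi^{-1}\) now preserves both \(\bP^*\) and \(\bM^*\), so it is conjugation by an element of \(\bM^*\).  In other words, \(\varphi\) restricts to an inner twist from \(\bM\) to the quasi-split group \(\bM^*\).

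  Inner automorphisms of \(\bM^*\) fix the center pointwise and preserve each simple factor.  Therefore \(\varphi\) is defined over \(\Q_p\) on the center, and it matches the decompositions
  \[ \mathfrak{m} = \mathfrak{z} \oplus \mathfrak{s}_1 \oplus \cdots \oplus \mathfrak{s}_t, \qquad \mathfrak{m}^* = \mathfrak{z}^* \oplus \mathfrak{s}^*_1 \oplus \cdots \oplus \mathfrak{s}^*_t \]
  of the Lie algebras of \(\bM\) and \(\bM^*\) into center and \(\Q_p\)-simple ideals.  By minimality of \(\bP\), the derived group of \(\bM\) is anisotropic.  Kneser's theorem gives \(\mathfrak{s}_j \cong \mathfrak{sl}_1(D_j)\) for a division algebra \(D_j\) of some degree \(d_j\) over its center \(F_j\).  The quasi-split inner form \(\mathfrak{s}_j^*\) is then \(\mathfrak{sl}_{d_j}(F_j)\).  Levi subgroups of parabolic \(\Q_p\)-subgroups have full \(\Q_p\)-rank, so
  \begin{equation} \label{eq:rank-difference}
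    r_p(\bH^*) - r_p(\bH) = r_p(\bM^*) - r_p(\bM) = \sum_{j=1}^t (d_j - 1).
  \end{equation}

  We turn to the forms, noting that \(\varphi\) carries \(\kappa\) to \(\kappa^*\) over \(\overline{\Q}_p\).  The form \(\kappa\) is nondegenerate on \(\mathfrak{m}\).  The complement \(\mathfrak{m}^\perp\) is hyperbolic, because the Lie algebra of the unipotent radical of \(\bP\) is a totally isotropic subspace of half its dimension.  The above decomposition of \(\mathfrak{m}\) is orthogonal by invariance of \(\kappa\).  The same holds for \(\kappa^*\), and \(\mathfrak{z}\) is isometric to \(\mathfrak{z}^*\) over \(\Q_p\).  So~\ref{w:witt} gives
  \[ \gamma_p(\kappa^*) / \gamma_p(\kappa) = \prod_{j=1}^t \gamma_p(\kappa^*|_{\mathfrak{s}_j^*}) / \gamma_p(\kappa|_{\mathfrak{s}_j}). \]
  On each simple factor of \(\mathfrak{s}_j \otimes \overline{\Q}_p\), the invariant form \(\kappa\) is a multiple of the Killing form of that factor.  Evaluating on a coroot shows that the scalar is a positive rational number.  The Galois group permutes the factors transitively, so they all have the same scalar \(c_j\).  Hence \(\kappa|_{\mathfrak{s}_j}\) is \(c_j\) times the Killing form of \(\mathfrak{s}_j\) and, by applying \(\varphi\), the form \(\kappa^*|_{\mathfrak{s}_j^*}\) is \(c_j\) times the Killing form of \(\mathfrak{s}_j^*\).  By Proposition~\ref{prop:division}, the \(j\)-th factor of the product is \((-1)^{d_j-1}\), and we conclude by~\eqref{eq:rank-difference}.
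\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocity}]
  By~\eqref{eq:vanishing}, we may assume that \(\varepsilon(\bH)\) and \(\varepsilon(\bH^*)\) are nonzero.  Let \(\kappa, \kappa^*\) be the Killing forms over \(\Q\), and let \(X, X^*\) be the symmetric spaces.  By the Cartan decomposition, \(\kappa\) has signature \((\dim X, \dim \bH - \dim X)\), and likewise for \(\kappa^*\).  So~\ref{w:real} gives
  \[ \gamma_\infty(\kappa^*)/\gamma_\infty(\kappa) = e^{\pi \mathrm{i} (\dim X^* - \dim X)/2} = \varepsilon(\bH^*)/\varepsilon(\bH). \]
  Suppose \(\Sigma\) contains the finitely many primes at which \(\gamma_p(\kappa)\) or \(\gamma_p(\kappa^*)\) is not \(1\).  Then Proposition~\ref{prop:padic} and~\ref{w:product} yield
  \[ \varepsilon_\Sigma(\bH^*)/\varepsilon_\Sigma(\bH) = \prod_{p \le \infty} \gamma_p(\kappa^*)/\gamma_p(\kappa) = 1. \qedhere \]
\end{proof}

\section{Locally isomorphic groups} \label{sec:local}

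Let \(\Gamma_i \le \bG_i(k_i)\) satisfy the hypotheses of Theorem~\ref{thm:main}.  The group \(\bG_i\) is the direct product of its almost \(k_i\)-simple factors.  If such a factor is anisotropic at all places in \(S_i\), then its \(S_i\)-arithmetic subgroups are finite.  Discarding it amounts to replacing \(\Gamma_i\) by a subgroup of finite index, which affects neither the hypotheses nor the conclusion.  We therefore assume that there are no such factors, and allow \(\bG_i\) to be trivial.  Define \(\bH_i\) and \(\bL_{i,p}\) as in Section~\ref{sec:prelim}.

The first proposition adapts an argument from~\cite[Section~2]{KKRS}.  It takes the place of adelic superrigidity.  The facts on \(p\)-adic Lie groups that it uses can be found in~\cite[Chapters~8 and~9]{DDMS}.

\begin{proposition} \label{prop:completion}
  For every prime \(p\), we have \(\bL_{1,p} \cong \bL_{2,p}\) over \(\Q_p\).  In particular, \(\bH_1 \cong \bH_2\) over \(\Q_p\) for almost all \(p\).
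\end{proposition}

\begin{proof}
  By strong approximation~\cite[Theorem~7.12]{PR}, the group \(\bG_i(k_i)\) is dense in \(\bG_i(\mathbb{A}_{k_i,S_i})\).  So \(\overline{\Gamma_i}\) is commensurable with \(U_i = \prod_\ell U_{i,\ell}\), where \(\ell\) runs through the primes and
  \[ U_{i,\ell} = \prod_{v \mid \ell,\ v \notin S_i} \bG_i(\mathcal{O}_v) \]
  is compact and open in \(\bL_{i,\ell}(\Q_\ell)\).  Let \(f\) be an isomorphism from an open subgroup of \(U_1\) onto an open subgroup of \(U_2\), and write \(\pr_p\) for the projections \(U_i \to U_{i,p}\).

  Choose a torsion-free open pro-\(p\) subgroup \(V \le U_{2,p}\).  By continuity, \(\pr_p \circ f\) maps some open subgroup \(\prod_\ell U'_\ell\) of \(U_1\) into \(V\).  For \(\ell \neq p\), the group \(U'_\ell\) is virtually pro-\(\ell\), so its image in \(V\) is finite and hence trivial.  By continuity again, \(\prod_{\ell \neq p} U'_\ell\) has trivial image.  Thus \(\pr_p \circ f = f_p \circ \pr_p\) near the identity, for a continuous homomorphism \(f_p \colon U'_p \to U_{2,p}\).

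  The same argument applied to \(f^{-1}\) produces a local inverse of \(f_p\).  Continuous homomorphisms of \(p\)-adic Lie groups are analytic, so \(\bL_{1,p}\) and \(\bL_{2,p}\) have isomorphic \(\Q_p\)-Lie algebras.  Being simply-connected and semisimple, they are \(\Q_p\)-isomorphic.
\end{proof}

For the quasi-split forms, we can fill in what we need at the missing places.  At the real place, this use of Chebotarev's theorem occurs in~\cite[Section~2]{KKRS}.  The orbit count is the one familiar from arithmetically equivalent fields~\cite{Pe}, applied here to the whole Dynkin diagram.

\begin{proposition} \label{prop:quasi-split}
  We have \(\bH_1^* \cong \bH_2^*\) over \(\R\), and \(r_p(\bH_1^*) = r_p(\bH_2^*)\) for every prime \(p\).  Hence \(\varepsilon_\Sigma(\bH_1^*) = \varepsilon_\Sigma(\bH_2^*)\) for every \(\Sigma\).
\end{proposition}

\begin{proof}
  Let \(\Omega\) be a finite quotient of \(\Gal(\overline{\Q}/\Q)\) through which the actions on the Dynkin diagrams \(\Delta_1\) of \(\bH_1\) and \(\Delta_2\) of \(\bH_2\) both factor.  By Chebotarev's theorem, each \(g \in \Omega\) is a Frobenius element for infinitely many primes \(\ell\).  By Proposition~\ref{prop:completion}, we can choose \(\ell\) such that \(\bH_1 \cong \bH_2\) over \(\Q_\ell\).  So for each \(g \in \Omega\), there is an isomorphism of diagrams \(\Delta_1 \to \Delta_2\) that commutes with \(g\).

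  Taking \(g\) to be complex conjugation, we obtain \(\bH_1^* \cong \bH_2^*\) over \(\R\).  Moreover, each \(g \in \Omega\) fixes equally many vertices of \(\Delta_1\) and \(\Delta_2\).  If \(p\) is any prime, ramified or not, and \(\Omega_p \le \Omega\) is a decomposition group, then Burnside's lemma shows that
  \[ r_p(\bH_i^*) = |\Omega_p \backslash \Delta_i| = \frac{1}{|\Omega_p|} \sum_{g \in \Omega_p} |\Delta_i^g| \]
  does not depend on \(i\).
\end{proof}

\section{The sign of the Euler characteristic} \label{sec:sign}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We keep the setting of Section~\ref{sec:local}.  Choose a finite set \(\Sigma\) of primes that contains all primes below places in \(S_1\) or \(S_2\), and is large enough for Theorem~\ref{thm:reciprocity} to hold for \(\bH_1\) and \(\bH_2\).  By~\eqref{eq:serre}, \eqref{eq:ranks}, and Theorem~\ref{thm:reciprocity},
  \[ \sgn \chi(\Gamma_i) = \varepsilon_\Sigma(\bH_i) \prod_{p \in \Sigma} (-1)^{r_p(\bL_{i,p})} = \varepsilon_\Sigma(\bH_i^*) \prod_{p \in \Sigma} (-1)^{r_p(\bL_{i,p})}. \]
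  On the right, the first factor is independent of \(i\) by Proposition~\ref{prop:quasi-split}, and the product is independent of \(i\) by Proposition~\ref{prop:completion}.
\end{proof}

\section{A remark on triality} \label{sec:triality}

Suppose \(\bG_1\) and \(\bG_2\) have type \({}^6 D_4\) and \(\Gamma_1\), \(\Gamma_2\) are infinite with commensurable congruence completions.  What is missing in~\cite[Section~6]{KS} is control over the parity of the number \(n_i\) of finite places in \(S_i\) at which \(\bG_i\) has type \({}^2 D_4\).  The orbit count provides it.  The quasi-split groups of type \({}^1 D_4\), \({}^2 D_4\), \({}^3 D_4\), and \({}^6 D_4\) have rank \(4\), \(3\), \(2\), and \(2\), so the rank is odd precisely in type \({}^2 D_4\).  With \(\Sigma\) as above, formula~\eqref{eq:ranks} for \(\bG_i^*\) gives
\[ n_i \equiv \sum_{p \in \Sigma} \bigl( r_p(\bH_i^*) - r_p(\bL_{i,p}^*) \bigr) \pmod 2. \]
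Hence \(n_1 \equiv n_2 \pmod 2\) by Propositions~\ref{prop:completion} and~\ref{prop:quasi-split}.  In particular, the hypothetical number fields from which a counterexample is derived in~\cite[Section~6]{KS} do not exist.

\end{document}
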